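\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Laplace Equations and Linear Sections of Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezzetti, Mir\'o-Roig and Ottaviani showed that the generators of an artinian ideal, all of degree $d$, become dependent on a general hyperplane exactly when the inverse system satisfies a Laplace equation of order $d-1$. We extend their theorem to linear subspaces of $\PP^n$ of any dimension $i$. For all $n$, $d$ and $i\ge2$ we determine the numbers of generators for which dependence occurs: apart from one ideal of quadrics, at least $n+i+2$ are needed. The forms are arbitrary. The proof rests on a transversality theorem, which also shows that every regular sequence of forms of equal degree has maximal rank on a general linear subspace of any dimension.
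\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about forms without common zeros that become linearly dependent on every linear subspace of a given dimension. We describe what this means algebraically and geometrically, and we find how many forms it takes.

Let $I\subset k[x_0,\dots,x_n]$ be an artinian ideal generated by $r\le\binom{n+d-1}{d}$ independent forms of degree $d$. The Tea Theorem \cite[Theorem 3.2]{MMO} asserts that three conditions are equivalent: $I$ fails the Weak Lefschetz Property in degree $d-1$; its generators are dependent on a general hyperplane; the variety parameterized by its inverse system satisfies a Laplace equation of order $d-1$. Such ideals are called Togliatti systems.

The equivalence was extended to powers of a linear form in \cite{DIV}. Work on the size of Togliatti systems has mostly concerned monomial ideals. Mezzetti and Mir\'o-Roig \cite{MM} proved that a monomial Togliatti system of degree $d\ge4$ has at least $2n+1$ generators, and classified the cases of equality; see also \cite{MiM,AAM}. For arbitrary forms, Alzati and Re \cite{AR} showed that a complete intersection is never a Togliatti system, and this has been extended to higher degrees in \cite{BMMN}. The Bertini theorem of Poonen and Slavov \cite{PS} yields $r\ge2n$.

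All these results concern hyperplanes. They can be iterated down to a linear space of dimension $i$, but the resulting bound is about $2i$, whatever $n$ may be. Green's restriction theorem \cite{G} does not see the artinian hypothesis at all.

Our main result, Theorem \ref{main}, is the Tea Theorem for linear spaces of every dimension $i$, together with the bound
\[
r\ \ge\ n+i+2 .
\]
For $i\ge 2$ this holds for all $n$ and $d$, with the single exception of $(x_0,x_1)^2+(x_2,x_3)^2$, and it is sharp. For lines the bound is $n+2$, which is attained infinitely often; it rises to $n+3$ when $d>\binom{n+1}2$. The case $i=n-1$ is the bound of \cite{MM} without the monomial hypothesis.

We prove more. Forms of degree $d$ without common zeros impose at least $\min\{n+1,\dim E\}$ conditions on a general translate of \emph{any} space $E$ of linear functionals (Theorem \ref{transv}). The sharp bound holds for general translates of any variety spanning a $\PP^i$, other than a rational normal curve (Theorem \ref{rank}). In a large range we also classify the extremal ideals (Theorem \ref{extremal}). General translates were studied without a hypothesis on base points by Caviglia and Murai \cite{CM}. Our basic argument is a dimension count in the spirit of the generalized principal ideal theorem of Eisenbud and Evans \cite{EE}.

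\smallskip
\noindent{\bf Notation.} The field $k$ is algebraically closed of characteristic zero, $R=k[x_0,\dots,x_n]$, and $n,d\ge2$. We put $V=R_1^*$ and identify $R_d^*$ with $S^dV$ by $\langle F,v^d\rangle=F(v)$. Projective spaces parameterize one-dimensional subspaces. The dimension of a space of forms is its dimension as a vector space, and its height $\hgt$ is that of the ideal it generates.

\smallskip
Section \ref{prelim} collects definitions and classical facts. Section \ref{secmain} states the main theorem and proves its equivalences and the transversality theorem. Section \ref{apolar} establishes a general position property of the apolar variety. In Section \ref{bounds} we combine the two to obtain the bounds. Section \ref{final} lists what remains open.

\section{Definitions and preliminary results}\label{prelim}

Let $W\subset R_d$ be a subspace of dimension $r$ and let $I=(W)$. The ideal $I$ is artinian if and only if $W$ has no base points.

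\medskip
\noindent{\bf A. Restrictions and the Weak Lefschetz Property}
\smallskip

A graded artinian algebra $A$ \emph{fails the WLP in degree $j$} if multiplication $A_j\to A_{j+1}$ by a general linear form is neither injective nor surjective.

\begin{defn}
Let $\pi:S^dV\to W^*$ be the restriction map. For a subspace $E\subset S^dV$ we put
\[
\rho(W,E)=\max_{g\in\GL(V)}\dim\pi(gE).
\]
For a subvariety $Z\subset\PP^n$ we put $\rho(W,Z)=\rho(W,E_Z)$, where $E_Z$ is spanned by the $v^d$ with $[v]\in Z$.
\end{defn}

The maximum is attained on a dense open subset of $\GL(V)$. The dimension of $E_Z$ is the value $h_Z(d)$ of the Hilbert function of $Z$. The number $\rho(W,Z)$ is the \emph{rank} of $W$ on a general translate of $Z$, that is, the dimension of its restriction. We abbreviate $\rho(W,\PP^i)$ to $\rho_i$. A nonzero form does not vanish at a general point, so $\rho_i<\rho_{i+1}$ unless $\rho_i=r$.

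The following fact is classical.

\begin{lem}\label{lines}
Let $U$ be a space of forms on $\PP^m$ with $\dim U\ge3$ and rank at most $2$ on a general line. Then $U=G\cdot C$, where $G$ is a form and $C$ is a space of linear forms.
\end{lem}

\begin{proof}
Divide by the greatest common divisor, and let $\gamma$ be the remaining degree. The associated rational map sends a general line onto a line, with degree $\gamma$. The closure of its image contains the line through two general points, so it is a linear space, of dimension at least $2$. If $\gamma\ge2$, a general line through a general point $z$ contains a second point of the fibre through $z$. That fibre then has dimension at least $m-1$, a contradiction.
\end{proof}

\medskip
\noindent{\bf B. Osculating spaces}
\smallskip

The variety $X$ parameterized by the inverse system $(I^{-1})_d$ is the closure of the image of
\[
\PP(R_1)\dashrightarrow\PP(R_d/W),\qquad L\mapsto L^d \bmod W .
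\]
The derivatives of $L\mapsto L^d$ of order at most $d-1$ span $LR_{d-1}$. Hence the $(d-1)$-th osculating space of $X$ at a general point is the projectivized image of $LR_{d-1}$ in $R_d/W$.

For the Veronese variety, where $W=0$, the osculating spaces at $n-i$ general points span a space of dimension $\binom{n+d}{d}-\binom{i+d}{d}-1$. We call this the \emph{expected dimension} of the span. It is at most $\dim\PP(R_d/W)$ precisely when $r\le\binom{i+d}d$. For a single point, a smaller dimension means that $X$ satisfies a Laplace equation of order $d-1$.

\medskip
\noindent{\bf C. The apolar variety}
\smallskip

Assume that $W$ has no base points. Then $\varphi(v)=\pi(v^d)$ defines a finite morphism $\varphi:\PP^n\to\PP(W^*)$. Its image $Y$ is the variety \emph{apolar} to $X$. It is irreducible and nondegenerate, of codimension
\[
e=r-n-1 .
\]
For every subspace $W'\subset W$, Krull's theorem gives $n+1\le\hgt W'+\dim W/W'$, that is,
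\begin{equation}\label{excess}
\dim W'-\hgt W'\le e .
\end{equation}

Let $P_x\subset W$ be the space of forms singular at $x\in\PP^n$. For general $x$ the map $\PP^n\to Y$ is \'etale at $x$. So $P_x$ is the space of hyperplanes tangent to $Y$ at $\varphi(x)$, and $\dim P_x=e$. The quadratic parts at $x$ of its members form the second fundamental form of $Y$.

We use three classical facts; see \cite[Ch.~III, \S1]{ACGH}, \cite{GH} and \cite[Ch.~1]{GKZ}.

\begin{itemize}
\item[(F1)] The span of $a\le e+1$ general points of $Y$ has dimension $a-1$ and meets $Y$ in a finite set. If $a\le e$, it meets $Y$ only in these points.
\item[(F2)] If $Y$ is not linear, its second fundamental form at a general point is nonzero.
\item[(F3)] Every irreducible projective variety is the dual of its dual variety. For general $x$ and general $F\in P_x$, the annihilator $C_F\subset\PP(W^*)$ of the tangent space to the dual variety $Y^\vee$ at $F$ contains $\varphi(x)$. Its dimension is $n$ minus the rank of the quadratic part of $F$ at $x$.
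\end{itemize}

\section{The Main Theorem}\label{secmain}

\begin{thm}\label{main}
Let $I\subset R$ be an artinian ideal generated by $r$ linearly independent forms of degree $d$. Let $1\le i\le n-1$, assume $r\le\binom{i+d}{d}$, and let $L_1,\dots,L_{n-i}$ be general linear forms. The following conditions are equivalent:
\begin{itemize}
\item[(1)] one of the algebras $R/(I,L_1,\dots,L_{j-1})$, $1\le j\le n-i$, fails the WLP in degree $d-1$;
\item[(2)] the generators of $I$ are linearly dependent on a general $\PP^i\subset\PP^n$;
\item[(3)] the $(d-1)$-th osculating spaces of $X$ at $n-i$ general points span a space of less than the expected dimension.
\end{itemize}
Suppose that they hold.
\begin{itemize}
\item[(a)] If $i\ge2$, then $r\ge n+i+2$, unless $(n,d,i)=(3,2,2)$ and, in suitable coordinates, $I=(x_0,x_1)^2+(x_2,x_3)^2$.
\item[(b)] If $i=1$, then $r\ge n+2$. Moreover $r\ge n+3$ if $d>\binom{n+1}{2}$, or if $\varphi$ is birational onto $Y$.
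\end{itemize}
Conversely, for all $n,d,i$ and every $r$ with $n+i+2\le r\le\binom{i+d}d$, there is an ideal satisfying these conditions.
\end{thm}

The equivalences are proved as in \cite{MMO}, which is the case $i=n-1$. We give that argument and the examples now. The substance of the theorem is in (a) and (b), whose proof ends in Section \ref{bounds}.

\begin{proof}[Proof of the equivalences]
Put $W=I_d$ and $J=(L_1,\dots,L_{n-i})_d$. Condition (2) says that $W\cap J\ne0$. The osculating spaces in (3) span the projectivized image of $J$ in $R_d/W$, so (3) says the same.

On $R/(I,L_1,\dots,L_{j-1})$, multiplication by $L_j$ from degree $d-1$ to degree $d$ has a kernel of dimension $\rho_{n-j+1}-\rho_{n-j}$. Since $r\le\binom{n-j+d}{d}$, its source is no larger than its target. So it fails to have maximal rank exactly when the kernel is nonzero. The dimensions of these kernels add up to $r-\rho_i$, which shows that (1) and (2) are equivalent.
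\end{proof}

\begin{ex}\label{trivial}
For $0\le m\le n$, the space
\[
W_m=x_0^{d-1}\langle x_0,\dots,x_m\rangle+\langle x_1^d,\dots,x_n^d\rangle
\]
has dimension $n+m+1$ and no base points. Its rank on any $\PP^i$ is at most $n+i+1$. Thus every space containing $W_{i+1}$ satisfies (2). This proves the last assertion of Theorem \ref{main}.
\end{ex}

\begin{ex}\label{special}
(i) The ideal $(x_0,x_1)^2+(x_2,x_3)^2$, which appears in \cite{MiM,MM}, contains $(\ell+\ell')(\ell-\ell')$ for all $\ell\in\langle x_0,x_1\rangle$ and $\ell'\in\langle x_2,x_3\rangle$. So its six generators are dependent on every plane.

(ii) Let $n$ be even and $d=n+1$. The $n+2$ forms $x_0^d,\dots,x_n^d,\ x_0x_1\cdots x_n$ are dependent on a general line; this is the construction of Vall\`es \cite{V}. Indeed, the invariant pairing on binary forms of odd degree $d$ is alternating, and a form is orthogonal to the $d$-th power of each of its linear factors. So all $d+1$ restrictions lie in the hyperplane orthogonal to the restriction of $x_0\cdots x_n$. Hence the bound $n+2$ in (b) is attained. For $n=2$ this is Togliatti's example.
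\end{ex}

The next proposition is our main tool. It moves a functional that annihilates $W$ until it degenerates to a point. Here $W$ may have base points.

\begin{prop}\label{key}
Let $E\subset S^dV$ be a subspace with $\rho:=\rho(W,E)<\dim E$, and let $(g,\xi)\in\GL(V)\times R_1$ be general. Let $E_0$ be any subspace of $E\cap S^d(\ker\xi)$, and put $\Pi=\pi(gE_0)$. Then
\[
\dim\{u\in V:\ \pi(u^d)\in\Pi\}\ \ge\ n+1-\rho+\dim\Pi .
\]
\end{prop}

\begin{proof}
The map $\pi\circ g$ has rank $\rho$ on $E$, so it has a nonzero kernel. The $d$-th powers span $R_d$ and $(g,\xi)$ is general. Hence there is $y\in E$ with
\[
\pi(gy)=0,\qquad \langle\xi^d,y\rangle=1 .
\]
For $u\in V$ define an endomorphism $g_u$ of $V$ by $g_u(v)=gv+\xi(v)u$. Consider the polynomial map
\[
f:V\longrightarrow W^*/\Pi,\qquad f(u)=\pi(g_uy)\bmod\Pi .
\]
It satisfies $f(0)=0$.

Since $g_u$ agrees with $g$ on $\ker\xi$, we have $\Pi\subset\pi(g_uE)$ for all $u$. As $\rho$ is the maximal rank, $\dim\pi(g_uE)=\rho$ for $u$ near $0$. So, near $0$, the map $f$ is a section of the vector bundle with fibres $\pi(g_uE)/\Pi$, which has rank $\rho-\dim\Pi$. Therefore
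\begin{equation}\label{local}
\dim_0 f^{-1}(0)\ \ge\ n+1-\rho+\dim\Pi .
\end{equation}

On the other hand, $g_u(v^d)=(gv+\xi(v)u)^d$ has degree at most $d$ in $u$, and its part of degree $d$ is $\xi(v)^du^d$. By linearity, $f$ has degree at most $d$, and its part of degree $d$ is $\pi(u^d)\bmod\Pi$. This part vanishes on the cone over the points at infinity of $f^{-1}(0)$. That cone has the same dimension as $f^{-1}(0)$, and the result follows.
\end{proof}

Taking $E_0=0$ gives the transversality theorem.

\begin{thm}\label{transv}
For all subspaces $W\subset R_d$ and $E\subset S^dV$,
\[
\rho(W,E)\ \ge\ \min\{\hgt W,\ \dim E\}.
\]
\end{thm}

\begin{cor}\label{ci}
Let $F_1,\dots,F_r$ be a regular sequence of forms of degree $d$.
\begin{itemize}
\item[(1)] Their rank on a general $\PP^i$ is $\min\{r,\binom{i+d}d\}$, for every $i$.
\item[(2)] In general coordinates, every $r\times r$ minor of their coefficient matrix is nonzero. In particular, for any monomial order, the generic initial ideal is spanned in degree $d$ by the $r$ largest monomials.
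\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{transv} to $E_{\PP^i}$, and to each of the finitely many spaces spanned by $r$ coefficient functionals.
\end{proof}

\begin{rem}
Part (1) applies to the partial derivatives of a smooth hypersurface of degree $d+1$. If $n+1\ge\binom{i+d}{d}$, they span all forms of degree $d$ on a general $\PP^i$. Hence a general hypersurface of degree $d+1$ in $\PP^i$ is a linear section of the given one. An earlier theorem of this kind is due to Starr \cite{S}.
\end{rem}

\section{General position on the apolar variety}\label{apolar}

From now on $W$ has no base points. To get more from Proposition \ref{key}, we look for a large $\Pi$ whose projectivization meets $Y$ in a finite set. A general $\PP^{j-1}$ passes through $j$ general points, to which (F1) applies. We show in this section that one further point of $\PP^{j-1}$ may be added.

\begin{lem}\label{tangent}
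Let $2\le j\le\min\{e,n\}$ and $(d,j)\ne(2,2)$. For general $x$, the space $P_x$ has rank at least $j$ on a general $\PP^{j-1}$ through $x$.
\end{lem}

\begin{proof}
Enlarging a linear space by a general point raises the rank of $P_x$, until the rank reaches $e$. So it suffices to treat the two cases below.

\smallskip
\emph{Case $d=2$, $j=3$.} The members of $P_x$ are quadrics in the linear forms vanishing at $x$. Suppose that $P_x$ has rank at most $2$ on a general plane through $x$. By Lemma \ref{lines}, applied on $\PP^{n-1}$, we have $P_x=G_xC_x$, where $G_x$ and the members of $C_x$ are linear forms vanishing at $x$.

Let $x'$ be a second general point. Then $G_x(x')\ne0$, whereas both factors of any nonzero member of $P_{x'}$ vanish at $x'$. So $P_x\cap P_{x'}=0$. Thus $P_x+P_{x'}$ has dimension $2e$ and height at most $2$. As $e\ge3$, this contradicts \eqref{excess}.

\smallskip
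\emph{Case $d\ge3$, $j=2$.} A general subspace of $W$ of dimension $n+3$ has no base points, so we may assume $e=2$. Suppose that the pencil $P_x$ has rank $1$ on a general line through $x$. Write $P_x=G_x\langle c,c'\rangle$, with $c,c'$ coprime of degree $\gamma\ge1$.

The function $c/c'$ is constant on general lines through $x$, so $c$ and $c'$ are cones with vertex $x$. All nonzero members of $P_x$ therefore have the same multiplicity $\gamma+\operatorname{mult}_xG_x$ at $x$. By (F2), this multiplicity is $2$. Hence $\gamma\le2$, the form $G_x$ is not constant, and the quadratic parts of the members of $P_x$ form a pencil. A pencil of quadrics cannot consist of squares. So
\begin{equation}\label{ranktwo}
\text{a general $F\in P_x$ has quadratic part of rank at least $2$ at $x$.}
\end{equation}

We claim that $\gamma=1$. Let $F$ be general in $P_x$, hence in $Y^\vee$; we may assume $F=G_xc$. Let $z$ be a general point of a component of $\Sing F$. By generic smoothness, every tangent vector $\dot F$ to $Y^\vee$ at $F$ lifts to a tangent vector $(\dot F,\dot z)$ to the variety of pairs consisting of a member of $Y^\vee$ and one of its singular points. Differentiating $F(z)=0$ gives $\dot F(z)=0$. Hence $\varphi(\Sing F)\subset C_F$.

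By (F3) and \eqref{ranktwo}, $\dim C_F\le n-2$. But $\Sing F$ contains $\{G_x=c=0\}$, which has dimension at least $n-2$. As $\varphi$ is finite, it maps this set onto $C_F$. In particular $G_x$ vanishes at a point $\tilde x$ with $\varphi(\tilde x)=\varphi(x)$. The point $\tilde x$ lies in a general fibre, so it is general too, and $P_{\tilde x}=P_x$. Thus $G_{\tilde x}(\tilde x)=0$. This gives $\gamma=1$ and $\deg G_x=d-1\ge2$.

Now take three general points $x,x',x''$, with pencils $P,P',P''$ and fixed parts $G,G',G''$. The function $c/c'$ has nonzero differential at $x'$, so no nonzero member of $P$ is singular there. Thus $W'=P+P'$ has dimension $4$. By \eqref{excess} its height is at least $2$, so $G$ and $G'$ are coprime.

Suppose that $G''$ is a nonzerodivisor modulo $(G,G')$. That ideal contains no nonzero linear form, so $P''\cap W'=0$. Then $W'+P''$ has dimension $6$ and height at most $3$, against \eqref{excess}. Hence $G''$ vanishes on a component of $\{G=G'=0\}$. So $W'+P''$ has height $2$, and \eqref{excess} gives $P''\subset W'$.

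We have shown that the $4$-dimensional space $W'$ has two independent members singular at a general point $x''$. The image of the rational map defined by $W'$ is therefore a curve. But then every member of $P''$ has quadratic part of rank at most $1$ at $x''$. This contradicts \eqref{ranktwo}.
\end{proof}

\begin{prop}\label{position}
Let $2\le j\le\min\{e,n\}$ and $(d,j)\ne(2,2)$. Let $p_0,\dots,p_j$ be general points of a general $\PP^{j-1}\subset\PP^n$. Then $\varphi(p_0),\dots,\varphi(p_j)$ span a $\PP^j$ that meets $Y$ in a finite set.
\end{prop}

\begin{proof}
By Lemma \ref{tangent}, the points $p_1,\dots,p_j$ impose independent conditions on $P_{p_0}$. Equivalently, their images are independent modulo the tangent space of $Y$ at $\varphi(p_0)$. So the span $S$ of all $j+1$ images has dimension $j$, and it meets that tangent space only at $\varphi(p_0)$. Hence $\varphi(p_0)$ is isolated in $S\cap Y$. By symmetry, so is every $\varphi(p_a)$.

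The points $p_1,\dots,p_j$ are general in $\PP^n$. By (F1), the hyperplane of $S$ spanned by their images meets $Y$ only in those images. A curve in $S\cap Y$ would meet this hyperplane, and so would pass through an isolated point of $S\cap Y$. This is impossible.
\end{proof}

\section{Bounds on the number of generators}\label{bounds}

In the next statement a line counts as a rational normal curve.

\begin{thm}\label{rank}
Let $W\subset R_d$ have dimension $r$ and no base points. Let $Z\subset\PP^n$ be an irreducible variety of positive dimension spanning a $\PP^i$. Then
\[
\rho(W,Z)\ \ge\ \min\{r,\ h_Z(d),\ n+i\}.
\]
If $Z$ is not a rational normal curve and $(d,i)\ne(2,2)$, then
\[
\rho(W,Z)\ \ge\ \min\{r,\ h_Z(d),\ n+i+1\}.
\]
\end{thm}

\begin{proof}
We may assume $\rho:=\rho(W,Z)<h_Z(d)$. We apply Proposition \ref{key} to $E=E_Z$, choosing first $\xi$ general and then $g$ general. Whenever $\PP(\Pi)\cap Y$ is finite, the cone in that proposition has dimension at most $1$, and so
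\begin{equation}\label{gain}
\rho\ \ge\ n+\dim\Pi .
\end{equation}

The section $Z\cap\{\xi=0\}$ contains $i$ independent points. Let $E_0$ be spanned by the $d$-th powers of $a=\min\{i,e+1\}$ of them. Their translates by $g$ are general points of $\PP^n$. By (F1) and \eqref{gain}, $\rho\ge n+a=\min\{n+i,r\}$. This proves the first bound. It also proves the second when $e<i$, since then $r\le n+i$.

Assume now that $e\ge i$ and that the extra hypotheses hold; in particular $i\ge2$. Then $Z\cap\{\xi=0\}$ contains $i+1$ points in linearly general position in a $\PP^{i-1}$. Indeed, if $\dim Z\ge2$, the section is irreducible, of positive dimension, and spans a $\PP^{i-1}$. If $Z$ is a curve, its degree is at least $i+1$ and the general position theorem \cite[Ch.~III, \S1]{ACGH} applies.

All such $(i+1)$-tuples are projectively equivalent. So the translate of ours by $g$ satisfies Proposition \ref{position} with $j=i$. Let $E_0$ be spanned by the corresponding $d$-th powers. Then \eqref{gain} gives $\rho\ge n+i+1$.
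\end{proof}

By Example \ref{trivial}, the second bound is attained for every such $Z$ and every $r$ with $n+1\le r\le 2n+1$. We turn to the two cases in which it does not cover linear spaces.

\begin{lem}\label{segre}
Let $n=3$, $d=2$, $r=6$ and $\rho_2=5$. Then $I=(x_0,x_1)^2+(x_2,x_3)^2$ in suitable coordinates.
\end{lem}

\begin{proof}
Multiplication by $\ell\in R_1$ from $R_1$ to $R_2/W$ is a $4\times4$ matrix $M(\ell)$, linear in $\ell$ and of generic rank $3$. So $X$ is a nondegenerate surface in $\PP^3$. The adjugate of $M(\ell)$ has cubic entries and rank one. It is therefore a polynomial multiple of $\sigma\tau^T$, where each of $\sigma,\tau$ is a vector of coprime forms in $\ell$ and $\deg\sigma+\deg\tau\le3$. Here $\sigma(\ell)\in R_1$ spans the kernel of $M(\ell)$, and $\tau(\ell)$ is the tangent plane of $X$.

If $\deg\tau\le1$, then $X^\vee$ is linear, and so is $X$ by biduality. Hence $\deg\tau\ge2$ and $\deg\sigma\le1$. If $\sigma$ were constant, then $\sigma R_1\subset W$ would violate \eqref{excess}. So $\sigma$ is an endomorphism of $R_1$ of rank at least $2$. It is not scalar, because $W\ne R_2$.

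Let $W'\subset W$ be the span of all the $\ell\sigma(\ell)$. Fix a general $\ell$, and let $\Lambda$ be the line $\ell=\sigma(\ell)=0$. Besides $\ell\sigma(\ell)$, the space $W'$ contains the forms $\ell'\sigma(\ell)+\ell\sigma(\ell')$. These vanish on $\Lambda$ and span a space of dimension $3$ modulo $\ell$. The image of $\sigma$ is not contained in $\langle\ell,\sigma(\ell)\rangle$, for otherwise it would have dimension $2$ and contain the general form $\ell$. So the forms $\ell'\sigma(\ell')$ have rank at least $2$ on $\Lambda$. Altogether $\dim W'\ge1+3+2$, and $W'=W$.

Since $W$ has no base points, $\sigma$ is invertible. Thus $\sigma(\ell)$ is general, and $\ell$ spans the kernel of $M(\sigma(\ell))$. So $\sigma^2$ is scalar, and we may assume $\sigma^2=1$. Let $R_1=U_+\oplus U_-$ be the decomposition into eigenspaces. Then $\ell\sigma(\ell)=\ell_+^2-\ell_-^2$, whence $W=S^2U_+\oplus S^2U_-$. As $r=6$, both eigenspaces have dimension $2$.
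\end{proof}

\begin{prop}\label{online}
Suppose that $\rho_1=n+1<\min\{r,d+1\}$. Then $\varphi$ is not birational onto $Y$, and $d\le\binom{n+1}2$.
\end{prop}

\begin{proof}
We return to the proof of Proposition \ref{key}, with $E=S^d\langle v,w\rangle$, $\xi(v)=1$, $\xi(w)=0$ and $E_0=\langle w^d\rangle$. By \eqref{local}, $f^{-1}(0)$ contains a curve through $0$. It also contains the affine line $-gv+\langle gw\rangle$, because for $u$ on this line $g_u$ maps $E$ into $\langle(gw)^d\rangle$. This line misses $0$.

So the homogenized equations of $f$ define a projective scheme containing a curve of degree at least $2$. Its intersection with the hyperplane at infinity is the scheme-theoretic fibre of $\varphi$ through the general point $[gw]$. That fibre therefore has length at least $2$, and $\varphi$ is not birational.

For the second assertion, replace $W$ by a general subspace of dimension $n+2$. By Theorem \ref{transv}, we still have $\rho_1=n+1$. The kernel $\cK$ of $W\otimes\cO\to\cO(d)$ splits on a general line as $\bigoplus_{a=0}^n\cO(-b_a)$, where
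\[
0=b_0<b_1\le\dots\le b_n,\qquad \sum b_a=d .
\]
If $d>\binom{n+1}2$, then $b_{s+1}\ge b_s+2$ for some $s<n$. By the theorem of Grauert, M\"ulich and Spindler \cite[Ch.~II, Theorem 2.1.4]{OSS}, such a gap gives a subsheaf $\cK'\subset\cK$ of rank $s+1$ that restricts to $\bigoplus_{a\le s}\cO(-b_a)$ on a general line.

Put $m=b_0+\dots+b_s<d$. The determinant of $\cK'$ gives a nonzero element $\omega\in\bigwedge^{s+1}W\otimes R_m$. If $s=0$, then $\omega$ is a constant relation among independent forms, which is absurd. If $s\ge1$, contract $\omega$ with $s$ general elements of $W^*$. The result is a nonzero syzygy with coefficients of degree $m$. It involves only the forms in the kernel of the first of these elements. That kernel is spanned by a regular sequence of forms of degree $d$, which has no nonzero syzygy with coefficients of degree less than $d$. This is a contradiction.
\end{proof}

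\begin{proof}[End of the proof of Theorem \ref{main}]
Condition (2) means that $\rho_i<r\le\binom{i+d}d$.

If $i\ge2$ and $(d,i)\ne(2,2)$, Theorem \ref{rank} gives $r>\rho_i\ge n+i+1$. If $(d,i)=(2,2)$, it gives $n+2\le\rho_2<r\le6$. Since $n\ge3$, we are then in the situation of Lemma \ref{segre}. This proves (a).

If $i=1$, Theorem \ref{rank} gives $r>\rho_1\ge n+1$. When $r=n+2$, Proposition \ref{online} applies. This proves (b).
\end{proof}

Finally, in a large range the extremal ideals all arise as in Example \ref{trivial}.

\begin{thm}\label{extremal}
In Theorem \ref{main}, assume that $i\ge3$ and $r=n+i+2\le\binom{i+d-1}{d}+2$. Then {\rm(1)--(3)} are equivalent to:
\begin{itemize}
\item[(4)] $I$ contains $G\ell_0,\dots,G\ell_{i+1}$ for a nonzero form $G$ of degree $d-1$ and independent linear forms $\ell_0,\dots,\ell_{i+1}$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (4) implies (2). Assume (2). The numerical hypothesis excludes $(d,i)=(2,3)$, so Theorem \ref{rank} gives $\rho_{i-1}\ge r-2$. The ranks increase strictly until they reach $r$. Hence
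\[
\rho_{i-1}=r-2,\qquad\rho_i=r-1,\qquad\rho_{i+1}=r .
\]

Let $\Gamma$ be a general $\PP^{i+1}$. A general hyperplane $\{\ell=0\}$ of $\Gamma$ lies on a member $F_\ell$ of $W$ that is unique up to a scalar. The rational map $\ell\mapsto F_\ell$ from $\Gamma^\vee$ to $\PP(W)$ is generically finite, since $F_\ell|_\Gamma\ne0$. It sends a general pencil into the line of forms vanishing on the base of that pencil. By Lemma \ref{lines}, we may take $F_\ell$ to be linear in $\ell$.

Now $F_\ell|_\Gamma$ is a form of bidegree $(1,d)$ on $\Gamma^\vee\times\Gamma$ that vanishes on the incidence divisor. So $F_\ell|_\Gamma=\ell\,G_\Gamma$, with $G_\Gamma$ independent of $\ell$. The $F_\ell$ thus form a space $W_\Gamma$ of dimension $i+2$, which has rank $2$ on a general line of $\Gamma$.

Let $\Lambda$ be a general hyperplane of $\Gamma$. The space $W_\Gamma$ is spanned by the pencils of members of $W$ that vanish on general hyperplanes of $\Lambda$. So it depends only on $\Lambda$. The rational map $\Gamma\mapsto W_\Gamma$ is therefore constant on the family of spaces $\Gamma$ containing a general $\Lambda$. As $\Lambda$ varies in $\Gamma$, the tangent spaces of these families span the tangent space of the Grassmannian. Hence $W_\Gamma$ does not depend on $\Gamma$. It has rank $2$ on a general line of $\PP^n$, and Lemma \ref{lines} gives (4).
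\end{proof}

For $i=n-1$ the hypotheses of Theorem \ref{extremal} hold whenever $r=2n+1$, $n\ge4$ and $(n,d)\ne(4,2)$. The ideal $(x_0,x_1)^2+(x_2,x_3,x_4)^2$ shows that this last case must be excluded.

\section{Final Comments}\label{final}

For $i\ge2$, Theorem \ref{main} determines all $(n,d,r)$ for which its conditions can occur. For lines our answer is incomplete. We do not know whether $r=n+2$ occurs in the range $n+1\le d\le\binom{n+1}2$, apart from Example \ref{special}(ii).

Two further problems remain. The first is to find the least rank on a general $\PP^i$ when $r>2n+1$, where Example \ref{trivial} no longer shows that Theorem \ref{rank} is attained. The second is to classify the extremal ideals outside the range of Theorem \ref{extremal}.

The characteristic of $k$ enters Proposition \ref{key} only through the fact that $d$-th powers span $R_d$. Some such hypothesis is needed: in characteristic $p$, the regular sequence $x_0^p,\dots,x_n^p$ has rank $2$ on every line.

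\end{document}
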